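# Robust Gray codes with logarithmic overhead and optimal error exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn any binary linear code of length $n$, with failure probability $P$ on the binary symmetric channel $\mathrm{BSC}_p$, into a Gray code that has at least as many words and length $n+O(\log(n/\delta))$. The decoded integer is off by $t$ or more with probability at most $2(4p(1-p))^{t-1/2}+P+\delta$. The base $4p(1-p)$ is optimal, and the best previous black-box reduction doubled the length. We obtain efficient robust Gray codes with near-optimal gap to capacity. We also determine the second-order rate of robust Gray codes, their error exponent above the critical rate, and the order of the longest circuit code of each fixed spread.

## 1. Introduction

Fix $p\in(0,1/2)$. Implied constants may depend on $p$. Logarithms are binary, $h$ is the binary entropy, $d$ is Hamming distance, $|x|$ is the weight of a word $x$, and $[M]=\{0,\dots,M-1\}$. Put
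$$\bar p=1-p,\qquad \lambda=4p\bar p<1,\qquad \mathrm{Cap}=1-h(p).$$
The noise vector $z$ has independent Bernoulli$(p)$ entries.

A *code* has an encoder and a decoder that is correct in the absence of noise. Its *failure probability* is the largest probability, over messages, of a decoding error under the noise $z$. A *Gray code* of length $N$ and size $M$ is a code $G:[M]\to\mathbb F_2^N$ with $d(G(v),G(v+1))=1$ for all $v<M-1$. We measure its robustness by
$$\mathrm{Tail}(t)=\max_v\Pr\big[\,|\mathrm{Dec}(G(v)+z)-v|\ge t\,\big],\qquad t=1,2,\dots$$
Lolck and Pagh introduced robust Gray codes because releasing $G(v)+z$ is a differentially private way to release a count $v$.

### Previous results

In this table, $n$ and $P$ are the length and failure probability of a given good code, and $\varepsilon>0$ is fixed.

| Source | Length or rate | $\mathrm{Tail}(t)$ |
|---|---|---|
| Lolck–Pagh [LP] | $4n\le N\le 6n$ from any code; $N=3n$ from a linear code | $e^{-\Omega(t)}+e^{-\Omega(n)}+O(P)$ |
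| Fathollahi–Wootters [FW] | $N=2n+3\cdot(\text{distance})$ from a linear code | the same |
| Con et al. [CFGWY] | rate $\mathrm{Cap}-\varepsilon$, polynomial time | $e^{-\Omega(t)}+e^{-\Omega(N/\log N)}$ |
| Guruswami–Wang [GW] | rate $\mathrm{Cap}-\varepsilon$, linear time | $e^{-\Omega(t)}+e^{-\Omega(N)}$ |

To my knowledge, [GW] is the strongest known construction, and [FW] is the best reduction from an arbitrary linear code at its own block length. The two capacity-achieving constructions are assembled from shorter codes. None of these works determines the optimal constant in either exponent.

### New results

Running times refer to a word RAM with $\Theta(\log N)$-bit words.

**Theorem 1 (reduction).** Let $C$ be a code of length $n$ with $m\ge2$ words and failure probability $P$. Let $0<\delta\le1/2$.

**(a)** If $C$ is linear, there is an explicit Gray code of size at least $m$ and length $N=n+O(\log(n/\delta))$ such that, for all $t\geq1$,
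$$\mathrm{Tail}(t)\le 2\lambda^{t-1/2}+P+\delta .$$
Encoding and decoding each take $O(1)$ calls to the encoder of $C$ and $O(N)$ further time. Decoding also makes one call to the decoder of $C$.

**(b)** For arbitrary $C$ and even $L\ge2$, there is an explicit Gray code of size at least $m^L$ and length $Ln+O(n+\log(L/\delta))$ with $\mathrm{Tail}(t)\le2\lambda^{t-1/2}+LP+\delta$. It runs in polynomial time if $C$ does.

Part (b) with $L=2$ and $\delta=2^{-n}$ contains the main theorem of [LP]. For large $L$, it loses only an $O(1/L)$ fraction of the rate. Part (a) replaces the factor 2 of [FW] by an additive term.

**Corollary 2.**

**(a)** At every fixed rate below capacity, there are Gray codes with linear-time encoding and decoding and $\mathrm{Tail}(t)\le2\lambda^{t-1/2}+2^{-\Omega(N)}$.

**(b)** For every $0<\mu<1/36$, there are Gray codes of rate $\mathrm{Cap}-O(N^{-1/2+18\mu})$ with $O_\mu(N\log N)$-time encoding and decoding and $\mathrm{Tail}(t)\le2\lambda^{t-1/2}+e^{-\Omega(N^\mu)}$.

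**(c)** Fix $\varepsilon\in(0,1)$. Let $M^*$ be the largest size of a length-$N$ Gray code with $\mathrm{Tail}(t)\le2\lambda^{t-1/2}+\varepsilon$ for all $t$. Then
$$\log M^*=N\,\mathrm{Cap}-\sqrt{NV}\,\Phi^{-1}(1-\varepsilon)+O(\log N),$$
where $V=p\bar p\log^2(\bar p/p)$ and $\Phi$ is the standard normal distribution function.

The expansion in (c) is the same as for ordinary codes [PPV]. The next theorem shows that both kinds of error term are necessary.

**Theorem 3 (converse).** For every Gray code of size $M\ge2t$ and every decoder:

**(a)** $\mathrm{Tail}(t)\ge\lambda^t/(4\sqrt t)$.

**(b)** There is an ordinary code of the same length, with at least $M/(2t-1)$ words, that can be decoded with maximal error probability at most $\mathrm{Tail}(t)$.

The decoders in the four earlier papers finish with a nearest-word (maximum-likelihood) step. Already on the unary code, that rule has tail $\Omega(\lambda^{t/2}t^{-3/2})$, as shown in Section 2. So it attains at most half the optimal exponent in $t$.

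To state the optimal exponent in $N$, let $x_R\in(0,1/2)$ solve $h(x_R)=1-R$. The classical random-coding and expurgated exponents [Ga] are
$$E_r(R)=\min_{0\le x\le1/2}\big\{\mathrm{KL}(x\|p)+\max(0,1-h(x)-R)\big\},$$
$$E_x(R)=\min_{x_R\le x\le1}\Big\{1-h(x)-R+\frac x2\log\frac1\lambda\Big\}.$$
A Gray code has *spread* $D$ if $d(G(u),G(v))\ge\min(|u-v|,D)$ for all $u,v$.

**Theorem 4 (exponents).** For every $0<R<\mathrm{Cap}$ and all large $N$, there is a Gray code of length $N$, rate at least $R$ and spread $(x_R-o(1))N$ such that, for all $t\geq1$,
$$\mathrm{Tail}(t)\le2\lambda^{t-1/2}+2^{-N(\max\{E_r(R),E_x(R)\}-o(1))}.$$

The spread meets the Gilbert–Varshamov bound. Let $R_{\rm crit}=1-h\big(\sqrt p/(\sqrt p+\sqrt{\bar p})\big)$. For $R_{\rm crit}\le R<\mathrm{Cap}$, the sphere-packing bound [Ga] says that every code of rate at least $R-o(1)$ has error probability at least $2^{-N(E_r(R)+o(1))}$. Theorems 3 and 4 therefore determine the best possible tail at these rates. Whenever $t\to\infty$ and $\log t=o(N)$,
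$$-\log \mathrm{Tail}_{\rm opt}(t)=(1+o(1))\min\{t\log(1/\lambda),\;N E_r(R)\}.$$
A single code and decoder attain this for all such $t$.

The method also applies to worst-case errors. A *circuit code of spread $D$* is a cycle in the $N$-cube that satisfies the spread inequality with $|u-v|$ measured along the cycle. Let $K(N,D)$ be the greatest length of such a cycle.

**Theorem 5.** For every fixed $D\ge2$, we have $K(N,D)=\Theta_D\big(2^N/N^{\lfloor (D-1)/2\rfloor}\big)$.

The case $D=2$ is Evdokimov's snake-in-the-box theorem [Ev69]. For general $D$, Byrnes and Spinu [BS] proved $\log K(N,D)=N-O_D(\log^2N)$. Evdokimov [Ev76] also treats general $D$. I could not consult that paper, but recall its bound as losing polylogarithmic factors. I know of no earlier determination of the order for $D\ge3$.

### Ideas and credit

Sweeping from one codeword to the next, keeping four copies, and complementing to equalise distances all come from [LP]. Ordering a linear code so that consecutive differences have short names is used in [LP, FW]. Storing that name in protected side information is due to [CFGWY, GW], and backing up the bits being changed is due to [GW].

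The new step is to rewrite the entire side register between every two flips of the main word. The register can then hold the exact position of the sweep, and only one bit needs a backup.

Our final estimator uses Page's CUSUM statistic [Pa], with an interval-intersection argument in the spirit of Lepski's method. Large deviations of change-point estimators have been studied in statistics (see [PS]), and I claim no priority for the underlying statistical phenomenon.

## 2. Decoding inside a geodesic interval

Let $f_i$ be the coordinate in which $G(i-1)$ and $G(i)$ differ. An integer interval $[l,r]$ is *geodesic* if $f_{l+1},\dots,f_r$ are distinct. On such an interval, $d(G(u),G(v))=|u-v|$.

A *locator* maps each received word to a nonempty geodesic interval. It *fails* if the interval misses the transmitted integer.

Define
$$\varphi(1)=\frac{\log(2p)}{\log\lambda},\qquad\varphi(0)=\frac{\log(2\bar p)}{\log\lambda}<0.$$
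For $\zeta\sim\text{Bernoulli}(p)$, these values satisfy
$$\varphi(0)+\varphi(1)=1,\qquad \mathbb E\,\lambda^{-\varphi(\zeta)}=\frac p{2p}+\frac{\bar p}{2\bar p}=1.\tag{1}$$

**Lemma 6.** Suppose $G$ has a locator that fails with probability at most $\varepsilon$ for every $v$. Then $G$ has a decoder with $\mathrm{Tail}(t)\le2\lambda^{t-1/2}+\varepsilon$ for all $t\ge1$. If $z=0$ and the locator succeeds, the decoder returns $v$.

*Proof.* Let $y=G(v)+z$, and let $[l,r]$ be the located interval. For $l<i\le r$, put $\eta_i=y_{f_i}+G(i-1)_{f_i}\in\mathbb F_2$. For $l\le u\le r$, put
$$S^+_u=\max_{u\le w\le r}\sum_{u<i\le w}\varphi(\eta_i),\qquad S^-_u=\max_{l\le w\le u}\sum_{w<i\le u}\varphi(1-\eta_i).$$
Both are nonnegative. The decoder outputs an integer $\hat v$ nearest to
$$\theta=\min_{l\le u\le r}(u+S_u^+)\in[l,r].$$

Suppose $v\in[l,r]$. For $u<v$, the first identity in (1) gives $S_u^++S_v^-\ge v-u$. For $u\ge v$ the same inequality is trivial. Hence
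$$v-S_v^-\le\theta\le v+S_v^+.\tag{2}$$
Since the interval is geodesic, $\eta_i=z_{f_i}$ for $i>v$, and $1-\eta_i=z_{f_i}$ for $i\le v$. In particular, $z=0$ gives $S^\pm_v=0$ and $\hat v=v$.

The located interval may depend on the noise. To handle this, let $r^*$ be maximal such that $[v,r^*]$ is geodesic. This number is deterministic, and $r\le r^*$. So
$$S_v^+\le\max_{v\le w\le r^*}\sum_{v<i\le w}\varphi(z_{f_i}).\tag{3}$$
The bits $z_{f_i}$ in (3) are independent. By (1), the products $\prod_{v<i\le w}\lambda^{-\varphi(z_{f_i})}$ form a nonnegative martingale of mean 1. By the Ville–Doob maximal inequality, the right side of (3) is at least $t-1/2$ with probability at most $\lambda^{t-1/2}$. The same argument applies to $S_v^-$.

By (2), $|\hat v-v|\ge t$ requires one of these two events or a failure of the locator. ∎

Given the $\eta_i$, this decoder takes $O(r-l+1)$ time, using $S_r^+=0$ and $S_{u-1}^+=\max(0,\varphi(\eta_u)+S_u^+)$. All numbers compared have the form $a+b\varphi(1)$ with integers $|a|,|b|=O(N)$. A fixed rational with $O(\log N)$ bits in place of $\varphi(1)$ therefore gives the same comparisons.

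**Proof of Theorem 3.** (a) No integer is within $t-1$ of both $0$ and $2t-1$. So the decoder yields a test between $G(0)$ and $G(2t-1)$ whose two error probabilities are at most $\mathrm{Tail}(t)$.

These words differ in at most $2t-1$ coordinates, and additional differing coordinates can only help a test. With exactly $2t-1$ of them, majority vote minimises the average error. Using $\binom{2t}t\ge4^t/(2\sqrt t)$, we get
$$\mathrm{Tail}(t)\ge\Pr[\mathrm{Bin}(2t-1,p)\ge t]\ge\frac12\binom{2t}t(p\bar p)^t\ge\frac{\lambda^t}{4\sqrt t}.$$

(b) Keep the words $G(v)$ with $v$ divisible by $2t-1$, and round the decoder's output to the nearest such $v$. ∎

**Why nearest-word decoding is not enough.** Take a geodesic interval containing $[v,v+t+1]$. On each side of $v$, the function $u\mapsto d(y,G(u))-d(y,G(v))$ is a $\pm1$ walk that steps down with probability $p$. The two walks are independent.

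Let $j=\lfloor t/2\rfloor$. The right walk first reaches $-1$ at step $2j+1$ with probability $\frac1{j+1}\binom{2j}j(p\bar p)^jp$. The left walk stays nonnegative with probability at least $1-p/\bar p$. When both happen, every nearest word has index at least $v+t$. This has probability $\Omega(\lambda^{t/2}t^{-3/2})$.

## 3. Adding a register to a walk

A *labelled walk* consists of words $x_q\in\mathbb F_2^n$ and labels $\sigma_q$, indexed by *ticks* $q\in\mathbb Z_Q$. We require that $Q$ is even and $d(x_q,x_{q+1})\le1$ for all $q$.

Let $B$ be an injective encoding of the labels by $b$-bit strings. Define
$$X_q=\big(x_q,\ q+|x_q|\bmod2\big),\qquad W_q=\big(B(\sigma_q),\ B(\sigma_q)+(q\bmod 2)\mathbf 1\big).$$
Then $d(X_q,X_{q+1})=1$. Also $d(W_q,W_{q+1})=b$, because each of the $b$ positions changes in exactly one of the two halves.

Put $T=4b+1$. We define a closed walk $G$ on $\mathbb Z_{QT}$, in dimension $n+1+8b$, by
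$$G(qT)=(X_q,W_q,W_q,W_q,W_q).$$
The first $n$ coordinates are the *data*, and the last four blocks are the *slots*. To pass from $G(qT)$ to $G((q+1)T)$, first change $X_q$ to $X_{q+1}$. Then rewrite slots $1,2,3,4$ in turn to $W_{q+1}$, flipping the differing bits from left to right. Every step flips exactly one bit.

A slot is *clean with index $q$* at time $v$ if its rewriting to $W_q$ is complete and its next rewriting has not begun. For $1\le i\le4$, define the arc
$$J(q,i)=[\,(q-1)T+1+ib,\ \ qT+1+ib\,]\subset\mathbb Z_{QT}.$$

**Lemma 7.**

1. At any time, at most one slot is not clean, and some two adjacent slots are clean with the same index.
2. The arc $J(q,i)$ is geodesic, and throughout it the data equal $x_q$ or $x_{q+1}$.
3. If slot $i$, or slot $i+1$ when $i\le3$, is clean with index $q$ at time $v$, then $v\in J(q,i)$.

*Proof.* (1) At any time there are $i$ and $q$ such that the slots before $i$ are clean with index $q+1$ and the slots after $i$ are clean with index $q$. One of these two groups has at least two slots.

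(2) The steps of $J(q,i)$ rewrite slots $i+1,\dots,4$ to $W_q$, change $X_q$ to $X_{q+1}$, and rewrite slots $1,\dots,i$ to $W_{q+1}$. No coordinate is flipped twice.

(3) Slot $i$ is clean with index $q$ exactly on $[(q-1)T+1+ib,\ qT+1+(i-1)b]$. This arc and the corresponding arc for slot $i+1$ both lie in $J(q,i)$. ∎

Call the labelled walk *$D$-separated* if, whenever $q\ne q'$ and $\sigma_q=\sigma_{q'}$, each of $x_q,x_{q+1}$ is at distance at least $D$ from each of $x_{q'},x_{q'+1}$.

**Lemma 8.** If the walk is $D$-separated and $B$ has minimum distance at least $D\ge1$, then $G$ is a circuit code of spread $D$.

*Proof.* Suppose $d(G(u),G(v))<D$. By Lemma 7(1), some slot $i$ is clean at both times, say with indices $q$ and $q'$. The distance of $B$ forces $\sigma_q=\sigma_{q'}$. By Lemma 7(2,3) and separation, $q=q'$.

So $u$ and $v$ lie on the geodesic arc $J(q,i)$, and $d(G(u),G(v))$ equals their distance along it. This gives both injectivity and the spread inequality. ∎

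## 4. The reduction

We prove the following statement and then specialise it.

> Let $c_a$, $a\in\mathbb Z_m$, be the $m\ge2$ words of a code of length $n$ and failure probability $P$, with $mn$ even. Suppose $c_a+c_{a+1}=\Delta_{\iota(a)}$, where the *name* $\iota(a)$ has $\ell$ bits. Then there is a Gray code of size at least $m$ and length $n+O(\ell+\log(n/\delta))$ with $\mathrm{Tail}(t)\le2\lambda^{t-1/2}+P+\delta$.

**The walk.** Write $\Delta^{\le j}$ for $\Delta$ with all coordinates after the $j$-th set to zero. Let $Q=mn$. For $q=an+j$ with $0\le j<n$, put
$$x_q=c_a+\Delta_{\iota(a)}^{\le j},\qquad\sigma_q=\big(\iota(a),\ j,\ (c_a)_{j+1}\big).\tag{4}$$
Then $x_{q+1}=c_a+\Delta_{\iota(a)}^{\le j+1}$, also when $j=n-1$. So $x_q$ and $x_{q+1}$ agree outside coordinate $j+1$.

**The label code.** Spielman [Sp] gives explicit constant-rate codes that correct a constant fraction $\tau>0$ of errors, with linear-time encoding and decoding. Pad the label with $O(\log(1/\delta))$ zeros and encode it with such a code. Then repeat each bit a constant number of times, so that a majority vote errs with probability at most $\tau/2$.

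By Hoeffding's inequality, with a large enough constant in the padding, the resulting code $B$ has failure probability at most $\delta/4$. Its length is $b=O(\ell+\log(n/\delta))$.

**The Gray code.** Apply Section 3, and append one *spare* coordinate that is always $0$. Restrict to the times $v\in[M]$, where $M=(Q-1)T\ge m$. The length is $n+2+8b$.

We have omitted $T$ consecutive times, and each $J(q,i)$ has $T+1$ points. Hence $J(q,i)\cap[M]$ is empty or a geodesic interval.

**The locator.** If any of the following steps is impossible or gives an empty interval, output $\{0\}$.

1. Apply the decoder of $B$ to the first half of each slot. Find the first $i\le3$ such that slots $i$ and $i+1$ give the same label $(\iota,j,\xi)$.
2. Add $\Delta_\iota^{\le j}$ to the received data. Then replace coordinate $j+1$ by $\xi$ plus the received spare bit.
3. Decode the resulting word with the given code, obtaining $a$. Output $J(an+j,i)\cap[M]$.

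**Analysis.** Fix $v$. With probability at least $1-\delta$, every clean slot is decoded correctly. Condition on any value of the slot noise for which this happens.

By Lemma 7(1), step 1 finds a pair, and at least one slot of that pair is clean. Let $q=an+j$ be the index of such a slot. The common label is then $\sigma_q$. By Lemma 7(2,3), $v\in J(q,i)$, and the transmitted data agree with $c_a+\Delta_{\iota(a)}^{\le j}$ outside coordinate $j+1$.

So step 2 produces $c_a+z'$, where $z'$ consists of $n-1$ data-noise bits and the spare-noise bit. Under our conditioning, $q$ is fixed and these bits are independent Bernoulli$(p)$. Step 3 therefore returns $a$ with probability at least $1-P$, and in that case the output contains $v$.

Thus the locator fails with probability at most $P+\delta$, and it never fails when $z=0$. Lemma 6 gives the tail bound. It also gives $\mathrm{Dec}(G(v))=v$, so $G$ is injective. ∎

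**Proof of Theorem 1(a).** Let $m=2^k$ and $c_a=\mathrm{Enc}(\mathrm{bin}(a))$, where $\mathrm{bin}(a)$ lists the $k$ binary digits of $a$, least significant first. For every $a\in\mathbb Z_m$,
$$\mathrm{bin}(a)+\mathrm{bin}(a+1)=1^{\iota(a)}0^{k-\iota(a)}\quad\text{for some }1\le\iota(a)\le k.\tag{5}$$
By linearity we may take $\Delta_\iota=\mathrm{Enc}(1^\iota0^{k-\iota})$. Thus $\ell=O(\log(2n))$.

Converting between $v$ and $(a,j,v\bmod T)$ takes linear time, because $nT$ fits in $O(1)$ machine words. Computing one $X_q$ or $W_q$ takes $O(1)$ encoder calls and $O(N)$ further time. The word $G(v)$, and the bits $\eta_i$ of Lemma 6 on an arc $J(q,i)$, are obtained in linear time from a constant number of these. ∎

**Proof of Theorem 1(b).** Use the $L$-fold product of $C$. It has length $Ln$, size $m^L$ and failure probability at most $LP$.

Order its messages by the modular Gray code. If $a$ has base-$m$ digits $a_0,\dots,a_{L-1}$, and $a_L=0$, then block $i$ encodes $a_i-a_{i+1}\bmod m$. Incrementing $a$ modulo $m^L$ changes exactly one block. So a difference is named by a block number and an $n$-bit string, and $\ell=n+\lceil\log L\rceil$. ∎

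**Proof of Corollary 2.** For a linear code, a bound on the average error probability suffices. One can add a uniformly random codeword before decoding and subtract its message afterwards.

(a) At every rate below capacity, there are binary linear codes with linear-time encoding and decoding and failure probability $2^{-\Omega(n)}$ ([GI, Theorem 8], as used in [GW]). Take one whose rate is strictly above the target. Apply Theorem 1(a) with $\delta=2^{-cn}$ for a small enough constant $c>0$.

(b) The main theorem of [GRY] gives, for arbitrarily large $n$, linear codes of rate at least $\mathrm{Cap}-n^{-1/2+18\mu}$ and failure probability at most $e^{-n^\mu}$. They are encoded and decoded in time $O_\mu(n\log n)$. Take $\delta=e^{-n^\mu}$, so that $N=n+O(n^\mu)$.

(c) Put $r_n=np+\sqrt{np\bar p}\,\Phi^{-1}(1-\varepsilon)$. For $r=r_n+O(1)$, Taylor's theorem gives
$$n\,h(r/n)=n\,h(p)+\sqrt{nV}\,\Phi^{-1}(1-\varepsilon)+O(1).\tag{6}$$

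*Lower bound.* By the Berry–Esseen theorem, some integer $r=r_n+O(1)$ has $\Pr[|z|>r]\le\varepsilon-2/n$. Choose a uniformly random parity-check matrix with $\lceil nh(r/n)+\log n\rceil$ rows. A given $z$ shares its syndrome with another word of weight at most $r$ with probability at most $1/n$. So for some matrix, minimum-weight syndrome decoding has failure probability at most $\varepsilon-1/n$.

Apply Theorem 1(a) with $\delta=1/n$ and $n=N-O(\log N)$, pad with zeros to length $N$, and use (6).

*Upper bound.* Choose $t=O(\log N)$ with $2\lambda^{t-1/2}\le1/N$. Theorem 3(b) gives a code with at least $M^*/(2t)$ words and error probability at most $\varepsilon+1/N$. By Berry–Esseen, some integer $r=r_N+O(1)$ has $\Pr[|z|\le r]<1-\varepsilon-1/N$.

Hamming balls around the transmitted word have the greatest probability for their size. So each decoding region has at least $\binom Nr\ge2^{Nh(r/N)}/(N+1)$ points (in expectation, if the decoder is randomised). The regions are disjoint, and (6) finishes the proof. ∎

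## 5. Error exponents: proof of Theorem 4

This construction uses no register. Write $n=N$ and $k=\lceil Rn\rceil$. Let $A$ be a uniformly random binary $k\times n$ matrix with columns $A_1,\dots,A_n$, and let $c_a=\mathrm{bin}(a)A$.

Take the walk $x_q$ of (4) for $0\le q\le(2^k-1)n$. Its $\nu$-th coordinate is
$$(x_q)_\nu=\big\langle\mathrm{bin}(\lfloor(q+n-\nu)/n\rfloor),\,A_\nu\big\rangle.$$
Obtain $G$ by deleting consecutive repetitions from this walk. Any $n$ consecutive steps of the walk concern distinct coordinates, so they give a geodesic interval of $G$.

**Counting differences.** If $|q-q'|\ge n$, then
$$x_q+x_{q'}=(\langle u_\nu,A_\nu\rangle)_{\nu=1}^n,$$
where the vectors $u_\nu$ are all nonzero and do not depend on $A$. This difference is therefore uniform in $\mathbb F_2^n$.

Call $(u_\nu)_\nu$ the *pattern* of the pair. Write $q=an+j$ and $q'=a'n+j'$. By (5), the pattern is determined by
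$$\mathrm{bin}(a)+\mathrm{bin}(a'),\quad\iota(a),\quad\iota(a'),\quad j,\quad j'.$$
So there are at most $F=2^kk^2n^2$ patterns.

If $n\le q'-q\le2n$, then $a'-a\in\{1,2\}$, and the first item is determined by $a'-a$, $\iota(a)$ and $\iota(a+1)$. Such pairs give at most $2k^3n^2$ patterns.

**Choosing the matrix.** Put $s=n/2-n^{2/3}$ and
$$\mathcal D=\{x_q+x_{q'}:|q-q'|\ge n\},\qquad\varepsilon_A=\Pr_z\big[\exists w\in\mathcal D:\ |z+w|\le|z|\big].$$
Consider the following three properties of $A$.

(i) $\displaystyle\varepsilon_A\le4\sum_{r}\Pr[|z|=r]\,\min\Big\{1,\ F2^{-n}\sum_{i\le r}\binom ni\Big\}$.

(ii) For every $r$, the set $\mathcal D$ has at most $4(n+1)F2^{-n}\binom nr$ words of weight $r$.

(iii) $d(x_q,x_{q'})\ge s$ whenever $n\le|q-q'|\le2n$.

By the pattern count and Markov's inequality, (i) and (ii) each fail with probability at most $1/4$. By Hoeffding's inequality, (iii) fails with probability at most $2k^3n^2e^{-2n^{1/3}}=o(1)$. Fix a matrix with all three properties.

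By (ii), every word of $\mathcal D$ has weight at least $(x_R-o(1))n$. Hence $G$ is injective, has size at least $2^k$, and has the stated spread.

We have $\Pr[|z|=r]\le2^{-n\mathrm{KL}(r/n\|p)}$, and $\sum_{i\le r}\binom ni\le2^{nh(r/n)}$ for $r\le n/2$. The terms with $r>n/2$ have total probability at most $2^{-n\mathrm{KL}(1/2\|p)}$. So (i) gives $\varepsilon_A\le2^{-n(E_r(R)-o(1))}$.

The Bhattacharyya bound states that $\Pr[|z+w|\le|z|]\le\lambda^{|w|/2}$. Summing it over $\mathcal D$ using (ii) gives $\varepsilon_A\le2^{-n(E_x(R)-o(1))}$.

**The locator.** Let $y=x_q+z$, where $q$ is a fixed tick representing the transmitted integer. Find a tick $\tilde q$ that minimises $d(y,x_{\tilde q})$. Except with probability $\varepsilon_A$, we have $|\tilde q-q|<n$.

This range of ticks need not be geodesic, so we prune it. For ticks $u,u'$, define
$$\Lambda(u,u')=\prod_{\nu:\,(x_u)_\nu\ne(x_{u'})_\nu}\lambda^{-\varphi(y_\nu+(x_u)_\nu)}.$$
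By (1),
$$\Lambda(u,u')\,\Lambda(u',u)=\lambda^{-d(x_u,x_{u'})},\qquad\mathbb E\,\Lambda(q,u')=1.\tag{7}$$
Call a tick $u$ with $|u-\tilde q|<n$ *plausible* if $\Lambda(u,u')<\lambda^{-s/2}$ for every tick $u'$ with $n\le|u-u'|\le2n$.

Any two plausible ticks are less than $2n$ apart. If they were at least $n$ apart, the product in (7) would be less than $\lambda^{-s}$, contradicting (iii). So the plausible ticks span fewer than $n$ steps. The locator outputs the corresponding geodesic interval, or $\{0\}$ if no tick is plausible. It succeeds when $z=0$.

By (7) and Markov's inequality, the locator fails with probability at most
$$\varepsilon_A+(2n+2)\lambda^{s/2}=\varepsilon_A+2^{-n(\frac14\log(1/\lambda)-o(1))}.$$
The second term does not lower the exponent, because
$$E_x(R)\le\frac{x_R}2\log\frac1\lambda\le\frac14\log\frac1\lambda,\qquad E_r(R)\le E_r(0)=\log\frac2{1+\sqrt\lambda}\le\frac14\log\frac1\lambda.$$
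Lemma 6 completes the proof. ∎

## 6. Circuit codes: proof of Theorem 5

Let $e=\lfloor(D-1)/2\rfloor$. Taking every $D$-th vertex of a circuit code of length $K$ gives $\lfloor K/D\rfloor$ words at mutual distance at least $D$. The Hamming bound then yields the classical estimate $K(N,D)=O_D(2^N/N^e)$.

For the lower bound, we construct, for every large $n$, a $D$-separated walk with

- dimension $n+O_D(1)$,
- $\Omega_D(2^n/n^e)$ ticks, and
- only $O_D(1)$ possible labels.

Lemma 8, with $B$ a $D$-fold repetition code, then adds only $O_D(1)$ coordinates and proves the theorem. To keep the label set bounded, we store the name of the difference and the sweep position in data coordinates that are temporarily known to be zero.

**A suitable basis.** The even-weight subcode of a shortened BCH code has length $n$, distance at least $2e+2\ge D$, and dimension
$$k\ge n-e\lceil\log(n+1)\rceil-1.$$
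Call this code $C$. It has $O_D(n^e)$ syndromes. For large $n$, any set of at least $n/2$ coordinates therefore contains two distinct $(e+1)$-subsets with the same syndrome. So any such set supports a nonzero codeword of weight at most $2e+2$.

Put $\omega=4e+4$ and $k_0=\lceil n/\omega\rceil$. Greedily choose nonzero codewords $g_1,\dots,g_{k_0}$ of weight at most $2e+2$ with disjoint supports. Choose one pivot coordinate in each support. Complete these words to a basis of $C$ with an echelon basis of the subcode that vanishes on the chosen pivots.

After permuting coordinates, the basis $g_1,\dots,g_k$ satisfies
$$g_i\text{ vanishes on coordinates }1,\dots,i-1,\qquad w_i:=|g_i|\le\omega i.$$
For $i>k_0$, the weight bound holds because $n\le\omega i$.

**Free coordinates.** Order $C$ cyclically as $(c_a)$ by applying the reflected binary Gray code to the coefficients in this basis. In a transition $c_{a+1}=c_a+g_i$, the coefficients of $g_1,\dots,g_{i-2}$ are zero in both words. This also holds for the transition that closes the cycle.

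Put $\gamma=D+2$, and prepend $2\gamma+2$ zero coordinates to every word. Then:

> $(*)$ In a transition that adds $g_i$, the words $c_a$, $c_{a+1}$ and $g_i$ all vanish on the first $i+2\gamma$ coordinates.

Put $\kappa=4\omega$. Let $U(\alpha,\beta)$ have ones in the first $\lfloor\alpha/\kappa\rfloor$ odd coordinates and the first $\lfloor\beta/\kappa\rfloor$ even coordinates, and zeros elsewhere. It represents two unary counters.

If $\alpha\le i$ and $\beta\le2w_i$, each counter has at most $i/2$ ones. So each counter, together with the next $\gamma$ coordinates of the same parity, lies inside the region described in $(*)$.

**The walk.** Let $g_i^{(r)}$ retain only the first $r$ ones of $g_i$. The transition from $c_a$ to $c_{a+1}=c_a+g_i$ consists of the following ticks.

| Phase | $\alpha$ | $\beta$ | $x_q$ |
|---|---|---|---|
| 1 | $0,\dots,i-1$ | $0$ | $c_a+U(\alpha,0)$ |
| 2 | $i$ | $0,\dots,2w_i-1$ | $c_a+g_i^{(\lceil\beta/2\rceil)}+U(i,\beta)$ |
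| 3 | $i$ | $2w_i,\dots,1$ | $c_{a+1}+U(i,\beta)$ |
| 4 | $i,\dots,1$ | $0$ | $c_{a+1}+U(\alpha,0)$ |

Consecutive words differ in at most one bit, including across phase boundaries. In phase 2 this holds because the prefix of $g_i$ grows only when $\beta$ becomes odd, while $U$ changes only when $\beta$ becomes a multiple of the even number $\kappa$.

Each transition has $2i+4w_i$ ticks. So $Q$ is even and $Q\ge2^k=\Omega_D(2^n/n^e)$.

Call $(\text{phase},\alpha,\beta)$ the *state* of a tick. Its *base* is $c_a$ in phases 1 and 2, and $c_{a+1}$ in phases 3 and 4. From the table, the state determines both the offset of $x_q$ from its base and the step $x_q+x_{q+1}$. The state and the base together determine $q$.

The label $\sigma_q$ consists of

- the phase,
- $\alpha\bmod\kappa\gamma$ and $\beta\bmod\kappa\gamma$, and
- the value of the bit of $x_q$ that is about to be flipped, or $0$ if there is none.

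There are at most $8(\kappa\gamma)^2=O_D(1)$ labels.

**Separation.** Let $q\ne q'$ have the same label.

Suppose first that their states differ. Then the values of $\alpha$, or those of $\beta$, differ by at least $\kappa\gamma$. So one unary counter is at least $\gamma$ cells longer at one tick than at the other. By $(*)$, the $\gamma$ cells following the shorter counter are $0$ in one word and $1$ in the other. Hence $d(x_q,x_{q'})\ge D+2$, and all four distances in the definition of separation are at least $D$.

Suppose now that their states agree. Then their bases differ, so $x_q+x_{q'}$ is a nonzero codeword and has weight at least $D$. Both ticks flip the same coordinate next, if they flip any. The labels show that $x_q$ and $x_{q'}$ agree in that coordinate. Flipping it in either or both words cannot decrease their distance.

So the walk is $D$-separated, and Theorem 5 follows. ∎

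## 7. What remains open

The upper and lower bounds on the $t$-dependent term differ by a factor $O(\sqrt t)$.

Theorem 4 is an existence result, and its decoder is not efficient. Theorem 1 is efficient, but for $\delta=2^{-cn}$ its overhead is $O(cn)$, so it does not preserve a positive error exponent exactly.
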